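\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{A short proof of the characterization of monic representations of higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farsi, Gillaspy, Jorgensen, Kang and Packer proved that the monic representations of a finite source-free higher-rank graph $\Lambda$ are, up to unitary equivalence, the $\Lambda$-projective representations on its infinite path space. We give a short, self-contained proof. Two substitutions in a single integral identity yield both Radon--Nikodym derivatives of each prefixing map, their positivity, and the formula for the operators. The argument covers all row-finite source-free higher-rank graphs.
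\end{abstract}

\noindent\textit{2010 Mathematics Subject Classification:} 46L05, 46L55, 46K10

\tableofcontents

\section{Introduction}

Kumjian and Pask \cite{KP} attached to each row-finite source-free higher-rank graph $\Lambda$ a $C^*$-algebra $C^*(\Lambda)$, generated by partial isometries $t_\lambda$ indexed by the paths of $\Lambda$. These algebras include the Cuntz and Cuntz--Krieger algebras. They are seldom of type I, so their representations are studied one family at a time; see \cite{BSW} for a recent example. One natural family consists of the \emph{monic} representations, those in which the commuting projections $t_\lambda t_\lambda^*$ have a cyclic vector.

Dutkay and Jorgensen \cite{DJ} showed that the monic representations of a Cuntz algebra are given by weighted composition operators on a space of infinite words. Bezuglyi and Jorgensen \cite{BJ} took up the question for Cuntz--Krieger algebras. For finite source-free higher-rank graphs it was settled by Farsi, Gillaspy, Jorgensen, Kang and Packer \cite[Theorem 4.2]{FGJKP}, in the language of the semibranching function systems of \cite{MP,FGKP}: the monic representations are, up to unitary equivalence, those which come from $\Lambda$-projective systems on the infinite path space $\Lambda^\infty$. Farsi, Gillaspy and Gon\c calves \cite[Section 3]{FGG} extended this theorem to row-finite graphs. Our purpose is to give a simpler proof, in the row-finite generality.

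We keep the starting point of \cite{DJ,FGJKP}. The cyclic vector defines a measure $\mu$ on $\Lambda^\infty$, the Hilbert space is identified with $L^2(\Lambda^\infty,\mu)$, and the weights are $f_\lambda=t_\lambda 1$. The work lies in showing that these data form a $\Lambda$-projective system which implements the operators. In \cite{FGJKP} this is done by building a projection valued measure and its functional calculus, proving commutation relations between these and the $t_\lambda$, and extending the relations to square-integrable functions. A separate operator argument shows that $f_\lambda$ does not vanish, and the Radon--Nikodym theorem then supplies the second derivative required by the definition.

We replace all of these steps by the identity
\[
\int_{\sigma_\lambda(E)}\overline{g}\,h\,d\mu=\int_E\overline{t_\lambda^*g}\;t_\lambda^*h\,d\mu ,
\]
where $\sigma_\lambda$ is the map that prefixes $\lambda$ to an infinite path. When $E$ is a cylinder set, this is just the relation $t_{\lambda\nu}=t_\lambda t_\nu$. Substituting $(1,1)$ and $(t_\lambda1,t_\lambda\varphi)$ for $(g,h)$ exhibits the two derivatives explicitly, as $|t_\lambda^*1|^2$ and $|t_\lambda1|^2$. Each is then nonzero because the other exists, and a cancellation gives $t_\lambda\varphi$ for every $\varphi\in L^2$ at once. Apart from basic facts about $\Lambda^\infty$ and integration, we quote only the extension and uniqueness theorems for measures.

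The identity is a scalar form of covariance, and the principle behind it is classical: operators which transport spectral measures force quasi-invariance, as in Mackey's imprimitivity theorem \cite{Mackey} and Renault's disintegration theorem \cite{Renault}. We use neither result, and we claim only the simplification of the proof.

Section \ref{sec:found} fixes the definitions. Section \ref{sec:first} passes from $\Lambda$-projective systems to representations and back; Proposition \ref{prop:key} is the heart of the argument. The characterization itself is Theorem \ref{thm:main} in Section \ref{sec:monic}. That section ends with a short proof of the other main result of \cite[Section 4]{FGJKP}, which detects monicity from the range sets. Statement numbers for \cite{FGJKP} refer to its arXiv version.

\section{Foundational material}
\label{sec:found}

\subsection{Higher-rank graphs}

A \emph{$k$-graph} \cite{KP} is a countable category $\Lambda$ with a functor $d:\Lambda\to\N^k$ such that, whenever $d(\lambda)=m+n$, the morphism $\lambda$ factors in exactly one way as $\alpha\beta$ with $d(\alpha)=m$ and $d(\beta)=n$. Write $r,s$ for the range and source maps and $\Lambda^n=d^{-1}(n)$, so that $\Lambda^0$ is the set of vertices. For $S\subseteq\Lambda$ put $\lambda S=\{\lambda\nu:\nu\in S,\ r(\nu)=s(\lambda)\}$. \emph{Throughout, $\Lambda$ is row-finite and source-free}: each set $v\Lambda^n$, for $v\in\Lambda^0$ and $n\in\N^k$, is finite and nonempty. This includes the \emph{finite} source-free $k$-graphs, in which every $\Lambda^n$ is finite.

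An \emph{infinite path} is a degree-preserving functor $x$ from the category $\{(p,q)\in\N^k\times\N^k:p\le q\}$, with degree $q-p$, into $\Lambda$. We need the following facts about the set $\Lambda^\infty$ of infinite paths \cite[Section 2]{KP}. The cylinder sets $Z(\lambda)=\{x:x(0,d(\lambda))=\lambda\}$ are nonempty and form a basis of compact open sets for a Hausdorff topology. For each $n$, those with $d(\lambda)=n$ partition $\Lambda^\infty$, and
\begin{equation}\label{eq:Z}
Z(\lambda)=\bigsqcup_{\nu\in s(\lambda)\Lambda^n}Z(\lambda\nu)\qquad(\lambda\in\Lambda,\ n\in\N^k).
\end{equation}
The shifts $\sigma^n(x)(p,q)=x(p+n,q+n)$ satisfy $\sigma^m\sigma^n=\sigma^{m+n}$, and $\sigma^{d(\lambda)}$ restricts to a homeomorphism of $Z(\lambda)$ onto $Z(s(\lambda))$. Its inverse is the prefixing map $\sigma_\lambda$. If $s(\lambda)=r(\nu)$, then $\sigma_\lambda\sigma_\nu=\sigma_{\lambda\nu}$ and $\sigma_\lambda(Z(\nu))=Z(\lambda\nu)$.

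By \eqref{eq:Z}, a compact open set is, for all large $n$, a finite disjoint union of cylinder sets of degree $n$. The compact open sets form a ring which generates the Borel $\sigma$-algebra.

\begin{defn}
A \emph{representation} of $C^*(\Lambda)$ on a Hilbert space $\H$ is given by partial isometries $\{t_\lambda\}_{\lambda\in\Lambda}$ on $\H$ such that
\begin{itemize}
\item[(CK1)] the $t_v$, $v\in\Lambda^0$, are mutually orthogonal projections;
\item[(CK2)] $t_\lambda t_\nu=t_{\lambda\nu}$ when $s(\lambda)=r(\nu)$;
\item[(CK3)] $t_\lambda^*t_\lambda=t_{s(\lambda)}$;
\item[(CK4)] $t_v=\sum_{\lambda\in v\Lambda^n}t_\lambda t_\lambda^*$ for $v\in\Lambda^0$ and $n\in\N^k$.
\end{itemize}
\end{defn}

Put $p_\lambda=t_\lambda t_\lambda^*$. Projections whose sum is a projection are mutually orthogonal, so by (CK1) and (CK4) the $p_\lambda$ of a fixed degree are mutually orthogonal. Multiplying (CK4) at $s(\lambda)$ by $t_\lambda$ on the left and $t_\lambda^*$ on the right gives the counterpart of \eqref{eq:Z}:
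\begin{equation}\label{eq:p}
p_\lambda=\sum_{\nu\in s(\lambda)\Lambda^n}p_{\lambda\nu}.
\end{equation}

\subsection{Measures and $\Lambda$-semibranching function systems}

Measures are $\sigma$-finite, and inner products are linear in the second variable. We write $g\mu$ for the measure with density $g$ with respect to $\mu$, and $M_A$ for multiplication by the indicator function $\chi_A$. Let $\A$ be a ring of subsets of $X$, countably many of which cover $X$. We use two standard results.
\begin{itemize}
\item[(E)] A countably additive function $\A\to[0,\infty)$ extends uniquely to a measure on the generated $\sigma$-algebra $\sigma(\A)$ (Carath\'eodory's theorem).
\item[(U)] Two complex measures on $\sigma(\A)$ which agree on $\A$ are equal (the $\pi$--$\lambda$ theorem).
\end{itemize}

\begin{lemma}\label{lem:dense}
With $\A$ as above, if $\xi\in L^2(X,\sigma(\A),\mu)$ is nonzero a.e., then the functions $\chi_A\xi$, $A\in\A$, span a dense subspace.
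\end{lemma}

\begin{proof}
If $h$ is orthogonal to them all, the complex measure $\overline h\xi\mu$ vanishes on $\A$. It is zero by (U), so $h=0$ a.e.
\end{proof}

\begin{defn}[{\cite[Definition 3.2]{FGKP}}]
A \emph{$\Lambda$-semibranching function system} on $(X,\F,\mu)$ consists of measurable maps $\tau_\lambda:D_\lambda\to X$, with measurable domains $D_\lambda$ and ranges $R_\lambda$, and measurable maps $\tau^n:X\to X$, subject to the following conditions.
\begin{itemize}
\item[(S1)] For each $n\in\N^k$, the sets $R_\lambda$, $\lambda\in\Lambda^n$, partition $X$ up to null sets, and $\tau^n\tau_\lambda=\mathrm{id}$ on $D_\lambda$ for $\lambda\in\Lambda^n$.
\item[(S2)] $\tau_v=\mathrm{id}$ for $v\in\Lambda^0$, and $\tau^m\tau^n=\tau^{m+n}$. Up to null sets, $D_\lambda=D_{s(\lambda)}$ and, when $s(\lambda)=r(\nu)$, $R_\nu\subseteq D_\lambda$ and $\tau_\lambda\tau_\nu=\tau_{\lambda\nu}$.
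\item[(S3)] $\mu(D_v)>0$ for $v\in\Lambda^0$, and on $D_\lambda$ we have $\mu\circ\tau_\lambda=\Phi_\lambda\mu$ with $\Phi_\lambda>0$ a.e.
\end{itemize}
\end{defn}

By (S3), $\tau_\lambda$ and its inverse preserve null sets. By (S2), $R_{\lambda\nu}\subseteq R_\lambda$ up to a null set. Thus the partitions in (S1) refine one another:
\begin{equation}\label{eq:R}
R_\lambda=\bigsqcup_{\nu\in s(\lambda)\Lambda^n}R_{\lambda\nu}\quad\text{up to null sets.}
\end{equation}
The \emph{standard maps} $\sigma_\lambda,\sigma^n$ on $\Lambda^\infty$, with $D_\lambda=Z(s(\lambda))$ and $R_\lambda=Z(\lambda)$, satisfy (S1) and (S2) for every Borel measure. For them only (S3) needs checking.

\section{Representations and $\Lambda$-projective systems}
\label{sec:first}

\subsection{From systems to representations}

\begin{defn}[{\cite[Definition 3.1]{FGJKP}}]
A \emph{$\Lambda$-projective system} is a $\Lambda$-semibranching function system together with functions $f_\lambda\in L^2(X,\mu)$ such that
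\begin{itemize}
\item[(P1)] $\mu\circ\tau_\lambda^{-1}=|f_\lambda|^2\mu$;
\item[(P2)] $f_{\lambda\nu}=f_\lambda\cdot(f_\nu\circ\tau^{d(\lambda)})$ when $s(\lambda)=r(\nu)$.
\end{itemize}
The associated \emph{$\Lambda$-projective representation} is $T_\lambda\varphi=f_\lambda\cdot(\varphi\circ\tau^{d(\lambda)})$.
\end{defn}

The measure $\mu\circ\tau_\lambda^{-1}$ is carried by $R_\lambda$, where it has the same null sets as $\mu$. So, almost everywhere, $f_\lambda$ is nonzero on $R_\lambda$ and zero off it. Also $\mu(R_\lambda)>0$, so the requirement in \cite{FGJKP} that the density in (P1) be nonzero is automatic.

The following lemma is \cite[Proposition 3.4]{FGJKP} in the direction that we need.

\begin{lemma}\label{lem:T}
The operators $T_\lambda$ are nonzero and give a representation of $C^*(\Lambda)$, and $T_\lambda T_\lambda^*=M_{R_\lambda}$.
\end{lemma}

\begin{proof}
By (P1), $\int|T_\lambda\varphi|^2\,d\mu=\int_{D_\lambda}|\varphi|^2\,d\mu$ for every measurable $\varphi$. So $T_\lambda$ is a nonzero partial isometry with $T_\lambda^*T_\lambda=M_{D_\lambda}$. Its range is all of $L^2(R_\lambda)$, because $\psi\in L^2(R_\lambda)$ is the image of the function $(\psi/f_\lambda)\circ\tau_\lambda$ on $D_\lambda$. Hence $T_\lambda T_\lambda^*=M_{R_\lambda}$.

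For a vertex $v$, (P2) gives $f_v^2=f_v$, so $T_v=M_{D_v}=M_{R_v}$. Now (CK1) and (CK3) are clear, (CK2) follows from (P2), and (CK4) from \eqref{eq:R}.
\end{proof}

\subsection{From representations to systems}

On the infinite path space, the property $T_\lambda T_\lambda^*=M_{R_\lambda}$ already forces a representation to be $\Lambda$-projective.

\begin{prop}\label{prop:key}
Let $\mu$ be a finite Borel measure on $\Lambda^\infty$, and let $\{t_\lambda\}$ be a representation of $C^*(\Lambda)$ on $L^2(\Lambda^\infty,\mu)$ with $t_\lambda t_\lambda^*=M_{Z(\lambda)}\neq0$ for all $\lambda$. Then the standard maps and the functions $f_\lambda=t_\lambda1$ form a $\Lambda$-projective system, whose associated representation is $\{t_\lambda\}$.
\end{prop}

\begin{proof}
Fix $\lambda$. For $g,h\in L^2(\Lambda^\infty,\mu)$ and $\nu\in s(\lambda)\Lambda$, the hypothesis and (CK2) give
\[
\langle g,M_{Z(\lambda\nu)}h\rangle=\langle g,t_\lambda t_\nu t_\nu^*t_\lambda^*h\rangle=\langle t_\lambda^*g,M_{Z(\nu)}t_\lambda^*h\rangle .
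\]
This is the case $E=Z(\nu)$ of
\begin{equation}\label{eq:key}
\int_{\sigma_\lambda(E)}\overline g\,h\,d\mu=\int_E\overline{t_\lambda^*g}\;t_\lambda^*h\,d\mu .
\end{equation}
Both sides are complex measures in $E$, so by (U) the identity holds for every Borel set $E\subseteq Z(s(\lambda))$.

First take $g=h=1$. Then take $g=t_\lambda1$ and $h=t_\lambda\varphi$ with $\varphi\in L^2$, and use $t_\lambda^*t_\lambda=t_{s(\lambda)}=M_{Z(s(\lambda))}$. The results are
\begin{align}
\mu(\sigma_\lambda(E))&=\int_E|t_\lambda^*1|^2\,d\mu,\label{eq:one}\\
\int_{\sigma_\lambda(E)}\overline{f_\lambda}\;t_\lambda\varphi\,d\mu&=\int_E\varphi\,d\mu.\label{eq:two}
\end{align}
Every function in the range of $t_\lambda$ vanishes off $Z(\lambda)$. Thus \eqref{eq:two} with $\varphi=1$ is (P1).

By \eqref{eq:one} and (P1), $E$ is null if and only if $\sigma_\lambda(E)$ is null. Hence the two densities $\Phi_\lambda=|t_\lambda^*1|^2$ and $|f_\lambda|^2$ are positive a.e., on $Z(s(\lambda))$ and $Z(\lambda)$ respectively. Since $M_{Z(v)}\ne0$, we also have $\mu(Z(v))>0$. This proves (S3).

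By (P1), the right side of \eqref{eq:two} equals $\int_{\sigma_\lambda(E)}(\varphi\circ\sigma^{d(\lambda)})|f_\lambda|^2\,d\mu$. As $E$ is arbitrary, the integrands agree a.e.\ on $Z(\lambda)$, and cancelling $\overline{f_\lambda}$ gives
\[
t_\lambda\varphi=f_\lambda\cdot(\varphi\circ\sigma^{d(\lambda)}).
\]
Off $Z(\lambda)$ both sides vanish. Finally, for $\varphi=f_\nu$ this formula is (P2), because $t_\lambda f_\nu=t_\lambda t_\nu1=f_{\lambda\nu}$.
\end{proof}

\section{Monic representations of $k$-graph algebras}
\label{sec:monic}

\begin{defn}[{\cite[Definition 4.1]{FGJKP}}]
Let $\{t_\lambda\}$ be a representation of $C^*(\Lambda)$ on $\H$. Call $\xi\in\H$ \emph{cyclic} if the vectors $t_\lambda t_\lambda^*\xi$ span a dense subspace of $\H$. The representation is \emph{monic} if it has a cyclic vector and every $t_\lambda$ is nonzero.
\end{defn}

\begin{thm}[{\cite[Theorem 4.2]{FGJKP}, \cite[Section 3]{FGG}}]\label{thm:main}
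Let $\Lambda$ be a row-finite source-free $k$-graph.
\begin{itemize}
\item[(a)] Let $\{t_\lambda\}$ be a monic representation of $C^*(\Lambda)$ with cyclic vector $\xi$. There is a unique finite Borel measure $\mu$ on $\Lambda^\infty$ with $\mu(Z(\lambda))=\langle\xi,t_\lambda t_\lambda^*\xi\rangle$, and $\{t_\lambda\}$ is unitarily equivalent to the representation of a $\Lambda$-projective system on $(\Lambda^\infty,\mu)$ with the standard maps.
\item[(b)] For any Borel measure $\mu$ on $\Lambda^\infty$, the representation of a $\Lambda$-projective system on $(\Lambda^\infty,\mu)$ with the standard maps is monic.
\end{itemize}
\end{thm}

\begin{proof}
(a) Write a compact open set $K$ as a disjoint union of cylinder sets $Z(\alpha)$ of one degree, and let $\mu(K)$ be the sum of the numbers $\langle\xi,p_\alpha\xi\rangle$. By \eqref{eq:Z} and \eqref{eq:p}, the sum does not depend on the degree. So $\mu$ is finitely additive, and $0\le\mu(K)\le\|\xi\|^2$ by orthogonality. It is countably additive, because a partition of a compact set into nonempty open sets is finite. By (E), it extends uniquely to a Borel measure, which is finite.

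Given $\lambda$ and $\nu$, choose $n\ge d(\lambda),d(\nu)$ and put $F=\Lambda^n\cap\lambda\Lambda\cap\nu\Lambda$. Expanding in degree $n$, by \eqref{eq:p} and \eqref{eq:Z}, we find that
\begin{equation}\label{eq:table}
p_\lambda p_\nu=\sum_{\alpha\in F}p_\alpha,\qquad
\chi_{Z(\lambda)}\chi_{Z(\nu)}=\sum_{\alpha\in F}\chi_{Z(\alpha)}.
\end{equation}
Hence $\langle p_\lambda\xi,p_\nu\xi\rangle=\langle\chi_{Z(\lambda)},\chi_{Z(\nu)}\rangle$. The vectors $p_\lambda\xi$ have dense span by hypothesis, and the functions $\chi_{Z(\lambda)}$ do by Lemma \ref{lem:dense}. So $\chi_{Z(\lambda)}\mapsto p_\lambda\xi$ extends to a unitary $W:L^2(\Lambda^\infty,\mu)\to\H$. By \eqref{eq:table} again, $p_\lambda W$ and $WM_{Z(\lambda)}$ agree on each $\chi_{Z(\nu)}$, so $W^*p_\lambda W=M_{Z(\lambda)}$. Proposition \ref{prop:key}, applied to $\{W^*t_\lambda W\}$, completes the proof of (a).

(b) By Lemma \ref{lem:T}, $T_\lambda\neq0$ and $T_\lambda T_\lambda^*=M_{Z(\lambda)}$. Since $\mu(Z(v))=\|f_v\|^2<\infty$ for each vertex $v$, there is a nowhere vanishing $\xi\in L^2(\Lambda^\infty,\mu)$; for finite $\Lambda$ take $\xi=1$. It is cyclic by Lemma \ref{lem:dense}.
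\end{proof}

\subsection{Range sets and monic representations}

Lemmas \ref{lem:dense} and \ref{lem:T} also decide monicity on an arbitrary measure space. The next result contains \cite[Theorem 4.5]{FGJKP}; see \cite[Section 3]{FGG} for an earlier strengthening of that theorem.

\begin{thm}\label{thm:range}
Consider a $\Lambda$-projective representation on $L^2(X,\F,\mu)$, and let $\G$ be the $\sigma$-algebra generated by the range sets $R_\lambda$ and the null sets of $\F$. A vector $\xi$ is cyclic if and only if $\xi\neq0$ a.e.\ and $\G=\F$. In particular, the representation is monic if and only if $\G=\F$.
\end{thm}

\begin{proof}
We have $T_\lambda T_\lambda^*\xi=\chi_{R_\lambda}\xi$, so a cyclic vector is nonzero a.e. Assume that $\xi\ne0$ a.e. The finite measure $m=|\xi|^2\mu$ has the same null sets as $\mu$, and multiplication by $\xi$ is a unitary from $L^2(X,\F,m)$ onto $L^2(X,\F,\mu)$. So $\xi$ is cyclic exactly when the functions $\chi_{R_\lambda}$ have dense span in $L^2(X,\F,m)$.

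Let $\A$ consist of the sets in $\F$ that agree a.e.\ with a finite, possibly empty, union of range sets. By \eqref{eq:R} and (S1), such unions can be taken in a common degree, and are then disjoint up to null sets. Hence $\A$ is a ring generating $\G$, and its indicator functions lie in the span of the $\chi_{R_\lambda}$. By Lemma \ref{lem:dense}, the closure of this span is $L^2(X,\G,m)$. Since $\G$ contains the null sets, this is all of $L^2(X,\F,m)$ if and only if $\G=\F$. The last assertion follows because $\sigma$-finiteness provides a nowhere vanishing $\xi\in L^2$.
\end{proof}

\begin{example}
Take a $\Lambda$-semibranching function system with $\mu(X)<\infty$. The representation attached to it in \cite{FGKP} is given by the weights
\[
f_\lambda=\chi_{R_\lambda}\cdot(\Phi_\lambda\circ\tau^{d(\lambda)})^{-1/2}.
\]
These satisfy (P1) by change of variables, and (P2) by the chain rule $\Phi_{\lambda\nu}=(\Phi_\lambda\circ\tau_\nu)\Phi_\nu$. By Theorem \ref{thm:range}, the representation is monic with cyclic vector $\chi_X$ if and only if the range sets, modified by null sets, generate $\F$. This is \cite[Theorem 4.5]{FGJKP}.
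\end{example}

\end{document}
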